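# A common origin of the sublinear and superlinear response of disordered matter

Claude

*Autonomous unpublished manuscript*

We have calculated the ac response of a random network of cages joined by narrow doorways, a model for reorienting dipoles, mobile ions, and electrons in a smooth random potential. Without pair or effective-medium approximations, we prove a single asymptotic formula for the dielectric loss between the onset of dc conduction and the microscopic frequencies. For a smooth distribution of doorway openings it yields a sublinear conductivity, a loss minimum, and a superlinear power law $\sigma'\sim\omega^n$. The exponent is $n=1+1/y$, where $y>1$ is an integer or half-integer set by the doorway geometry. It is therefore independent of temperature and at most 5/3. The crossover between the two laws obeys a scaling relation governed by the same number $y$.

PACS numbers: 64.60.ah, 72.20.Ee, 72.80.Ng, 77.22.Gm

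Glasses, solid electrolytes, and doped semiconductors are widely used at microwave frequencies, where their losses are still poorly understood. Well below this range their conductivity follows the sublinear "universal dielectric response" (UDR) of Jonscher [1]. Lunkenheimer and Loidl [2] found that in dipolar, ionic, and electronic materials alike, the UDR gives way to a weakly temperature-dependent superlinear power law (SLPL), with exponents between 1.13 and 1.6. A shallow loss minimum separates the two regimes. They conjectured a common principle, but noted that no available theory covered all three classes. The standard theory of ac universality, the random barrier model [3], has recently been connected to many-particle hopping with site-energy disorder [4]. Its exponent, however, approaches one from below, and the high-frequency regime has been listed among the open problems of the field [5]. In the present work we derive the whole succession from one feature of disorder: some passages between neighboring cages are open, others are closed, and some are only just open. The closed passages produce the UDR and the barely open ones the SLPL. Within this model, the empirical universality becomes a quantitative law with definite exponents, amplitudes, and temperature dependence.

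We place the cages on the sites $x$ of a simple cubic lattice. They have independent, identically distributed capacities (equilibrium weights) $m_x\in[1,m_+]$, and neighbors are joined by conductances $g_{xx'}$. Let $X_x$ be the coordinate along a unit field with time dependence $e^{zt}$. The linearized rate equation for the electrochemical potential $-\psi$ is [6]

$$z\,m_x(X_x-\psi_x)=\sum_{x'}g_{xx'}(\psi_x-\psi_{x'}),\tag{1}$$

with $\psi-X$ bounded. The conductivity $\sigma(z)$ is the disorder average $E[g\nabla\psi]$ on a bond along the field. We set $\varepsilon(z)=\sigma(z)/z$ and $\varepsilon(i\omega)=\varepsilon'-i\varepsilon''$, so that $\sigma'=\omega\varepsilon''$. The units absorb the microscopic frequency and, for classical carriers, the Curie factor. Multiplying Eq. (1) by $\psi-X$ and averaging gives

$$\varepsilon(z)=\min_\phi E\Big[m\phi^2+\frac1z\sum_{i=1}^3 g_i\,\big(\nabla_i(X+\phi)\big)^2\Big]=\int_{[0,\infty)}\frac{\mu(d\lambda)}{z+\lambda}\tag{2}$$

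for $z>0$, where $\phi$ runs over stationary random fields. To obtain the second form, let $m\mathcal L\psi$ denote the right side of Eq. (1), and put $v=\mathcal LX$. Then $\sigma=E[g]-E[m\,v\,(z+\mathcal L)^{-1}v]$. The spectral theorem for $\mathcal L\ge0$, together with $\sigma\ge0$, gives the positive measure $\mu$.

The physical input is the conductance of a doorway that is about to close. Its cross section is a region $f_j(q)\le w$, $j=1,\dots,k$, in $D$ transverse coordinates $q$, and it shrinks to the point $q=0$ as the opening $w$ tends to zero. For generic smooth constraints, the gradients at this point obey exactly one relation $\sum_j c_j\nabla f_j=0$, with all $c_j>0$. Moreover, $\sum_jc_jf_j$ has a positive Hessian in the directions orthogonal to the gradients. The aperture therefore has a width of order $w$ in $k-1$ directions and of order $w^{1/2}$ in the other $D-k+1$. The inertial flux is proportional to its area, so that $g\propto w^y$ with

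$$y=\tfrac12(D+k-1).\tag{3}$$

For overdamped motion the area is divided by the length of the constriction, which is of order $w^{1/2}$, and $y$ is lowered by 1/2. In both cases $2y$ is an integer. This extends the neck estimates of continuum percolation [7,8].

In dipolar materials the cages are orientational wells. They form a finite graph for each molecule, and $X$ is the component of the dipole moment along the field. A rigid molecule whose rotation is hindered by three contacts has $D=2$ and $k=3$, giving $y=2$, or $y=3/2$ if it is overdamped. If further coordinates and contacts take part, $y$ is larger.

In ionic conductors, an ion passing between three neighbors also has $y=2$ or $3/2$ [7,8]. For both ions and dipoles the walls vibrate. We average the flux over a Gaussian fluctuation of $w$, whose variance in reduced units is the temperature $T$. A closed doorway, $w=-u<0$, then has an activation energy $U=u^2/2$, as in the strain picture of Anderson and Stuart [9].

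For electrons in a smooth random potential, the cages are puddles joined at saddle points [10], and $w$ is the Fermi energy measured from the saddle. The semiclassical conductance counts the transverse states below this energy. The aperture thus lies in a four-dimensional phase space with one constraint, and $y=2$. At finite temperature the count is averaged with the derivative of the Fermi function, and a closed doorway has $U=u$.

All three cases lead to

$$g(w)=E_\xi\big[(w+\theta\xi)_+^{\,y}\big],\tag{4}$$

where $(\cdot)_+$ is the positive part. For ions and dipoles $\xi$ is standard Gaussian and $\theta=T^{1/2}$. For electrons $\xi$ has the density $1/[4\cosh^2(\xi/2)]$ and $\theta=T$. Equations (1) and (4) define the model. Unless stated otherwise, $y>1$ and $a=1/y$.

The openings are independent of each other and of the capacities. Their density $\rho(w)$ is bounded and has bounded support. Let $p(u)$ be the probability that $w>-u$, and define $u_c$ by $p(u_c)=p_c$, the bond percolation threshold. We assume that $u_c>0$, so that the material is insulating at $T=0$, and that $\rho$ is continuous and positive near $[-u_c,0]$. Nothing else is assumed about its shape. We use two standard facts about the probability $\tau_p(x)$ that $0$ and $x$ are connected [11]. For $p<p_c$ it decays exponentially in $|x|$. At $p_c$ its sum over the surface of any cube centered at $0$ is at least one.

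Let $w_\omega$ be the opening at which $g=\omega$, and let $H(\omega)=dw_\omega/d\ln\omega=g/g'$. As a convolution of log-concave functions, $g$ is log-concave [12], so $H$ is nondecreasing. By Minkowski's inequality $g^a$ is convex, so $H/\omega^a$ is nonincreasing. Hence, for all $r>0$,

$$\min(1,r^a)\le\frac{H(r\omega)}{H(\omega)}\le\max(1,r^a).\tag{5}$$

Scaling gives $H(\omega)=\theta H_1(\omega/\theta^y)\le H_1(1)\max(\theta,\omega^a)$, where $H_1$ refers to $\theta=1$. For $\omega\gg\theta^y$, Eq. (4) gives $H\simeq a\omega^a$. For $\omega\ll\theta^y$, the tail of $\xi$ gives $H\simeq T$ for electrons and $H\simeq T/|w_\omega|$ in the Gaussian case.

To state the main result, keep the bonds with $w>-u$ and remove one test bond. Let $B$ and $C$ be the clusters of its two ends, with total capacities $m_B,m_C$ and capacity-weighted centers $X_B,X_C$. Put

$$R=\frac1{m_B}+\frac1{m_C},\qquad \Delta=\frac{(X_C-X_B)^2}{R},$$

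so that $\Delta=0$ if $B=C$. Let $\langle\cdot\rangle_u$ denote the disorder average, summed over the three orientations of the test bond. *If $T$ and $\omega$ tend to zero in any manner such that $w_\omega\to-u$, with $0\le u<u_c$, then*

$$\varepsilon''(\omega)=[1+o(1)]\;\rho(-u)\left\langle\Delta\int_0^\infty\frac{H(r\omega/R)}{1+r^2}\,dr\right\rangle_u .\tag{6}$$

*The logarithmic frequency derivatives of the two sides also agree up to $o(1)$.* We first draw the consequences and then give the proof.

At high frequencies, $\theta^y\ll\omega\ll1$, we have $u=0$. Equation (5) allows us to insert $H\simeq a\omega^a$ under the integral and the average. This gives the SLPL,

$$\sigma'\simeq A\,\omega^{1+1/y},\qquad A=\frac{\pi a\,\rho(0)}{2\cos(\pi a/2)}\,\big\langle\Delta R^{-a}\big\rangle_0 .\tag{7}$$

In our units neither the exponent nor the amplitude depends on temperature. Since $2y$ is an integer, the possible exponents are $n=5/3,\ 3/2,\ 7/5,\ 4/3,\ 9/7,\dots$. We show below that doorways with $y\le1$ give only $\sigma'=O(\omega^2\ln\omega^{-1})$ at $T=0$. The model thus admits no asymptotic exponent strictly between 5/3 and 2.

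In the crossover region $u$ is still zero, and Eq. (6) takes the form

$$\varepsilon''\simeq\theta\,\Phi(\omega/\theta^y),\tag{8}$$

where $\Phi$ is the right side of Eq. (6) evaluated with $H_1$ and $u=0$. By Eq. (5), the local exponent $n_{\rm loc}=d\ln\sigma'/d\ln\omega$ of this master curve lies between $1$ and $1+1/y$. At fixed frequency it approaches the upper limit on cooling. The scaling form also ties the temperature dependence to the frequency dependence:

$$\frac{\partial\ln\varepsilon''}{\partial\ln\theta}=1-y\,(n_{\rm loc}-1).\tag{9}$$

This relation does not involve $\rho$, and it determines $y$ even where the pure power law is not reached. For electrons, Eq. (8) describes a constant loss proportional to $T$ that turns into a temperature-independent $\varepsilon''\sim\omega^{1/2}$ at a frequency proportional to $T^2$.

At low frequencies we write $\omega=e^{-U/T}$, with $0<U<U_c=U(u_c)$. Here $H\simeq T\,du/dU$, and Eq. (6) becomes

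$$\varepsilon''\simeq\frac\pi2\,T\,L(U),\qquad L(U)=\rho(-u)\,\langle\Delta\rangle_u\,\frac{du}{dU}.\tag{10}$$

The mean exponent of $\sigma'$ between the frequencies belonging to $U_1<U_2$ is therefore

$$s=1-T\,\frac{\ln[L(U_2)/L(U_1)]}{U_2-U_1}+o(T).\tag{11}$$

On the cubic lattice a sublinear range always exists. To see this, let $Z$ be the weighted center of the cluster containing the origin, and put $S(p)=E[m_0Z_1^2]$. Joining two clusters raises the sum of the weighted squared distances from the cluster centers, measured along the field, by exactly $\Delta$. Differentiate the average of this sum with respect to $p$ in a finite box, integrate again, and let the box grow, using the exponential decay of $\tau_p$. This shows that $\int L\,dU$ equals the increment of $S$.

If $0$ and $x$ are connected, their common center is at least $|x|/2$ away from one of them. Thus $\tau_p(x)\le2\,{\rm Prob}(|Z|\ge|x|/2)$, and

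$$\sum_{x\ne0}\frac{\tau_p(x)}{|x|}\le{\rm const}\sum_{l\ge1}l\;{\rm Prob}(|Z|\ge l/2)\le{\rm const}\;S(p).$$

At $p_c$ the left side is bounded below by a multiple of the harmonic series. Since $\tau_p$ increases to $\tau_{p_c}$ as $p\uparrow p_c$, $S$ diverges, and $L$ is unbounded near $U_c$.

For every $U_1$ there is thus a $U_2$ for which Eq. (11) gives $s<1$, with $1-s\propto T$. This is the UDR. The loss at $e^{-U_1/T}$ is smaller than that at $e^{-U_2/T}$, and much smaller than that in the SLPL range, so a minimum lies between these outer frequencies. Its height is of order $T$, because Eqs. (5) and (6) bound the loss from below by a multiple of $H(e^{-U_2/T})$. Beyond $U_c$, dc conduction takes over by the usual critical-path mechanism [13].

We now prove Eq. (6) in four steps. First, we derive an exact identity for $W(z)=-z\,d\varepsilon/dz$ at real $z>0$. With $t=g/z$, the minimum principle (2) gives $W=\sum_iE[t_i(\nabla_i\psi)^2]$. Remove the test bond $(b,c)$, and let $\Lambda$ be the Laplacian of the remaining network with weights $t$. Define

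$$h=(m+\Lambda)^{-1}(\delta_c-\delta_b),\qquad R_z=h_c-h_b,\qquad V_z=\sum_xm_xh_x(X_x-X_b).$$

At fixed $z$ the weights are bounded, so $h$ decays exponentially and $\sum_xm_xh_x=0$. By Eq. (1), $V_z$ is then the drop of $\psi$ across the removed bond. Since $m+\Lambda\ge1$, we have $R_z=(h,(m+\Lambda)h)\le2$. Restoring the bond is a rank-one perturbation, which changes the drop to $V_z/(1+tR_z)$. Neither $V_z$ nor $R_z$ depends on the opening of the test bond, so we can average over it:

$$W(z)=\sum_iE\left[\frac{V_z^2}{R_z}\,K\!\left(\frac z{R_z}\right)\right],\qquad K(z)=\int\frac{z\,g(w)}{[z+g(w)]^2}\,\rho(w)\,dw.\tag{12}$$

Second, we bound $V_z/R_z$ uniformly. Set $z=\zeta\omega$ with $\zeta>0$ fixed. Equation (5) and $H(\omega)\to0$ imply $w_{r\omega}\to-u$ for every fixed $r$. Hence $t\to\infty$ on bonds with $w>-u$, and $t\to0$ on bonds with $w<-u$.

A positive maximum of $h$ can occur only at $c$, and a negative minimum only at $b$. As $h$ takes both signs, $|h|\le R_z$. Away from $b$ and $c$ we have $(m+\Lambda)h=0$, and therefore $|h_x|\le R_zP_x$. Here $P_x$ is the probability that a walker starting at $x$, with jump rates $t$ and killing rates $m$, reaches $b$ or $c$.

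Choose $\delta>0$ with $p(u)+7\delta<p_c$, and call a bond weak if $t\le\delta$. Sufficiently far along the limit, the other bonds have probability less than $p(u)+\delta$. The walker crosses weak bonds at a total rate of at most $6\delta$ and is killed at a rate of at least one. Thus $P_x\le(6\delta)^{N_x}$, where $N_x$ is the least number of weak bonds on a path from $x$ to $b$ or $c$.

Now keep all bonds that are not weak, and add each weak bond independently with probability $6\delta$ (the "sprinkling" method [11]). An optimal path is completed with probability $(6\delta)^{N_x}$. So $E[P_x]$ is at most the probability that $x$ is connected to $b$ or $c$ at the subcritical density $p(u)+7\delta$, and it decays exponentially. Since $P_x\le1$, Minkowski's inequality gives

$$|V_z|\le R_zM,\qquad M=m_+\sum_x|x-b|\,P_x,\qquad E[M^4]\le{\rm const}.\tag{13}$$

The same estimate shows that distant sites contribute uniformly little to $V_z$ in the mean.

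Third, we take the limit. Almost surely, every cluster of bonds with $w>-u$ is finite. On a bond inside a cluster $t(\nabla h)^2\le R_z\le2$, so $h$ becomes constant on that cluster. Summing $(m+\Lambda)h=\delta_c-\delta_b$ over the cluster fixes the constant, because the boundary terms vanish with $t$. If $B\ne C$, then $h$ tends to $1/m_C$ on $C$, to $-1/m_B$ on $B$, and to zero elsewhere. Hence $R_z\to R$ and $V_z\to X_C-X_B$ in probability. If $B=C$, then $R_z\to0$.

Let $K_0$ be defined like $K$, but with $\rho(w)$ replaced by the constant $\rho(-u)$ on the whole real axis. The substitution $g=r\omega$ gives

$$\frac{K(\eta\omega)}{H(\omega)}=\int_0^\infty\rho(w_{r\omega})\,\frac{H(r\omega)}{H(\omega)}\,\frac{\eta\,dr}{(\eta+r)^2}.\tag{14}$$

By Eq. (5) and $a<1$, this is at most ${\rm const}\,(1+\eta^a)$, and the same holds for $K_0$. By dominated convergence, $K(\eta\omega)-K_0(\eta\omega)=o(H(\omega))$ uniformly for $\eta$ in compact subsets of $(0,\infty)$. Furthermore, $|d\ln K_0/d\ln z|\le1$.

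After division by $H(\omega)$, the quantity averaged in Eq. (12) is bounded by ${\rm const}\,M^2R_z^{1-a}$. It is therefore uniformly integrable, and it tends to zero in probability when $B=C$. When $B\ne C$, its difference from $\Delta K_0(z/R)/H(\omega)$ tends to zero in probability. The latter quantity is dominated by a multiple of the integrable variable $\Delta(1+R^{-a})$. We conclude that

$$W(\zeta\omega)=W_0(\zeta\omega)+o(H(\omega)),\qquad W_0(z)=\langle\Delta\,K_0(z/R)\rangle_u .\tag{15}$$

Fourth, we pass to imaginary $z$. Both $W$ and $W_0$ are positive mixtures of the functions $z/(z+\lambda)^2$. For $\zeta$ in a compact subset of the plane cut along the negative axis, their moduli at $\zeta\omega$ are bounded by a constant times their values at $\omega$, which are $O(H(\omega))$. By Vitali's theorem, Eq. (15) then holds uniformly on such sets. Equation (2) gives

$$\varepsilon''(\omega)=\int_0^{\pi/2}{\rm Re}\,W(\omega e^{i\varphi})\,d\varphi,\qquad\omega\frac{d\varepsilon''}{d\omega}={\rm Im}\,W(i\omega).$$

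Inserting $W_0$ yields the right side of Eq. (6) and its derivative. That side is at least a positive multiple of $H(\omega)$, by Eq. (5) and $R\le2$, so the errors are relatively small. This completes the proof.

Equations (12) and (13) also hold for $y\le1$ at $T=0$. In that case $K(z)\le{\rm const}\,z\ln(2+1/z)$, and $\varepsilon''(\omega)\le2W(\omega)$ gives the bound quoted after Eq. (7).

For dipoles the graph is finite, so $M$ is bounded and no percolation condition is needed. Equations (6)–(11) hold with the sum over orientations replaced by a sum over the bonds of the graph. There is no dc conduction, and $L$ need not diverge. A relaxation peak with a sublinear high-frequency flank appears if $L$ has a maximum at some $U>0$. For dipoles the UDR thus requires a condition on $\rho$, whereas the SLPL does not.

The exponents reported in Ref. [2] respect the limits derived here. Propylene carbonate ($n=1.6$) and the ionic glass former calcium potassium nitrate ($n=1.3$) lie below 5/3. The three electronic conductors ($n=1.13$, $1.2$, and $1.5$) lie at or below 3/2. In propylene carbonate the exponent is largest at the lowest temperature, as Eq. (8) suggests. These are consistency checks only. We have not fitted the spectra, and the allowed exponents are too closely spaced to identify $y$ from one slope.

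The model omits long-range Coulomb forces, site-energy differences much larger than $k_BT$, the change of $\rho$ with temperature in a liquid, and vibrational absorption, which can steepen the measured slope near the boson peak. For electrons it presupposes puddles rather than isolated impurity states. The cleanest test is Eq. (9) for degenerate electrons, where our units do not depend on temperature.

Several parts of this picture have been obtained before. The closest work is that of Machta and Moore [8], who argued that narrow necks cause a long-time tail in the Lorentz gas. The resulting $t^{-5/2}$ velocity correlation in the localized phase, later seen in simulations [14], corresponds to the exponent in Eq. (7) for $y=2$. Hui and Stroud [15] obtained an anomalous ac response of composites from a singular conductance distribution within effective-medium theory. These treatments contain no thermal activation, and hence no passage from an activated UDR through a minimum to the SLPL. Conversely, Eq. (10) is a rigorous form of the cluster picture of activated hopping [6], which by itself gives no temperature-independent SLPL. To our knowledge, the uniform formula (6), the crossover laws (8) and (9), and the general limit 5/3 are new.

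Other explanations of the SLPL can be distinguished from the present one by experiment. Mode-coupling theory [16] also gives a scaling minimum, but it restricts $n$ to values below 1.4 and ties the scaling to a critical temperature. The Gilroy–Phillips model [17] assumes an exponential barrier distribution and gives $n-1\propto T$, as is found in light scattering from silica [18]. Its exponent falls to one on cooling, whereas ours approaches its largest value.

In conclusion, we have shown that the UDR, the loss minimum, and the SLPL follow together from a smooth distribution of doorway openings that extends through the point of closure. Dipoles, ions, and electrons lead to the same formula for the loss. The superlinear exponent is set by local geometry, and the network affects only its amplitude. Within the model this explains why the exponent stays well below two, why the SLPL depends only weakly on temperature, and why its onset moves to higher frequencies on heating. Whether a given material realizes this mechanism can be tested by measuring the loss around the crossover at several temperatures.

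[1] A. K. Jonscher, Nature **267**, 673 (1977).

[2] P. Lunkenheimer and A. Loidl, Phys. Rev. Lett. **91**, 207601 (2003).

[3] J. C. Dyre and T. B. Schrøder, Rev. Mod. Phys. **72**, 873 (2000); T. B. Schrøder and J. C. Dyre, Phys. Rev. Lett. **101**, 025901 (2008).

[4] S. Lohmann, Q. E. Fischer, J. Leiber, and P. Maass, arXiv:2601.07731.

[5] J. C. Dyre, P. Maass, B. Roling, and D. L. Sidebottom, Rep. Prog. Phys. **72**, 046501 (2009).

[6] H. Böttger and V. V. Bryksin, *Hopping Conduction in Solids* (Akademie-Verlag, Berlin, 1985).

[7] B. I. Halperin, S. Feng, and P. N. Sen, Phys. Rev. Lett. **54**, 2391 (1985).

[8] J. Machta and S. M. Moore, Phys. Rev. A **32**, 3164 (1985).

[9] O. L. Anderson and D. A. Stuart, J. Am. Ceram. Soc. **37**, 573 (1954). For fluctuating apertures, see also R. Zwanzig, J. Chem. Phys. **97**, 3587 (1992).

[10] M. Büttiker, Phys. Rev. B **41**, 7906 (1990); B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, Berlin, 1984).

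[11] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Chaps. 2, 5, and 6.

[12] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[13] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[14] T. Franosch, M. Spanner, T. Bauer, G. E. Schröder-Turk, and F. Höfling, arXiv:1004.3670.

[15] P. M. Hui and D. Stroud, Phys. Rev. B **32**, 7728 (1985).

[16] W. Götze and L. Sjögren, Rep. Prog. Phys. **55**, 241 (1992).

[17] K. S. Gilroy and W. A. Phillips, Philos. Mag. B **43**, 735 (1981).

[18] J. Wiedersich, S. V. Adichtchev, and E. Rössler, Phys. Rev. Lett. **84**, 2718 (2000).
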